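\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bbm}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ev}{{\sf e}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\RA}{{\rm RA}}
\newcommand{\1}{\mathbbm 1}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\renewcommand{\div}{{\rm div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
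\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Endpoint exponents and strong approximation]{Sobolev functions on extended metric-measure spaces: \\ endpoint exponents and strong approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compare the Sobolev spaces defined by relaxation (\(H\)), by integration by parts (\(W\)), by test plans (\(B\)) and by modulus (\(N\))
on an extended metric-topological measure space. Pasqualetto and Taipalus proved that \(H^{1,p}=W^{1,p}\) for \(1<p<\infty\).
We settle the comparison for all \(1\leq p\leq\infty\), and more generally for all rearrangement-invariant norms:
\begin{itemize}
\item The identity \(H=W\) holds, with equal minimal gradients, for \(p=1\) and for every rearrangement-invariant space other than \(L^\infty\).
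It fails for \(p=\infty\), already on a Euclidean square with a suitable measure.
\item If the distance is complete, then \(W=B=N\) for every rearrangement-invariant space, \(L^\infty\) included.
No Souslin or separability assumption is needed.
\end{itemize}
We also show that \(H=W\) cannot be upgraded to the density of Lipschitz functions in norm:
\begin{itemize}
\item There is a compact metric measure space on which Lipschitz functions are not dense in \(W^{1,p}\) for any \(p\).
\item Continuous Sobolev functions are always dense when \(p<\infty\), but no modulus of continuity can be prescribed.
\end{itemize}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{General overview}
A function on a metric measure space can be declared to be Sobolev in several ways. We consider four of them, with the notation of \cite{AILP24,PT25}:
\begin{itemize}
\item[\(\rm A)\)] \(H^{1,p}\) consists of limits of Lipschitz functions with controlled slopes \cite{Che99,AGS13}.
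\item[\(\rm B)\)] \(W^{1,p}\) is defined by integrating by parts against derivations with divergence \cite{DM14}.
\item[\(\rm C)\)] \(N^{1,p}\) requires the upper gradient inequality outside a curve family of zero modulus \cite{Sha00}.
\item[\(\rm D)\)] \(B^{1,p}\) requires it almost everywhere with respect to each test plan \cite{AGS13,ADS15}.
\end{itemize}
On complete separable metric spaces these notions agree for \(1\leq p<\infty\). The case \(p=1\) was the last to be settled,
by Ambrosio, Ikonen, Lu\v{c}i\'{c} and Pasqualetto \cite{AILP24}, who build on a density theorem of Eriksson-Bique \cite{EB23}.
For functions of bounded variation, see \cite{APS26}.
\medskip

The \emph{extended metric-topological measure spaces} (e.m.t.m.\ spaces) of Ambrosio, Erbar and Savar\'{e} \cite{AES16} form a wider class,
which contains for instance the abstract Wiener spaces. In this class, and for \(1<p<\infty\), Savar\'{e} \cite{Sav22} proved that \(H^{1,p}=B^{1,p}\)
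when the distance is complete, and identified these spaces with \(N^{1,p}\) when the topology is also Souslin.
Pasqualetto and Taipalus then introduced \(W^{1,p}\) on an arbitrary e.m.t.m.\ space \(\X\). Their main result \cite[Theorem 5.4]{PT25} is that
\begin{equation}\label{eq:PT}
H^{1,p}(\X)=W^{1,p}(\X),\;\text{ with equal minimal gradients, for }1<p<\infty.
\end{equation}
Towards the endpoint \(p=1\), Pasqualetto \cite{Pas25} obtained one inclusion between the corresponding BV spaces.

In this paper we find the exact range of validity of these identities. We also decide whether \eqref{eq:PT} holds in the strong sense
of Meyers and Serrin, that is, whether Lipschitz functions are dense in norm.

\subsection{The equivalence theorem}
Our main result is Theorem \ref{thm:main}. For Lebesgue norms it says that, on every e.m.t.m.\ space,
\[
H^{1,p}(\X)=W^{1,p}(\X)\quad\text{ for }1\leq p<\infty,
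\]
and that, whenever the distance is complete,
\[
W^{1,p}(\X)=B^{1,p}(\X)=N^{1,p}(\X)\quad\text{ for }1\leq p\leq\infty.
\]
In both cases the minimal gradients coincide. The remaining identity \(H^{1,\infty}=W^{1,\infty}\) is \emph{false},
even for a finite measure on the Euclidean square (Theorem \ref{thm:infty}).
\medskip

The theorem is proved with \(L^p(\mm)\) replaced by a Banach function space \(E\). All the identities hold as soon as
\(\|\1_A\|_E\to 0\) when \(\mm(A)\to 0\); neither reflexivity nor separability of \(E\) is required. Hence \(L^\infty\) is the only
rearrangement-invariant space for which \(H=W\) can fail, and \(W=B=N\) holds on complete spaces for all of them.
We do not classify the function spaces that are not rearrangement invariant, but Example \ref{ex:mixed} shows that \(W=N\) can fail for such a space.

To our knowledge, the case \(p=1\) is new for extended spaces, while the results for \(p=\infty\) and for general \(E\) are new also for
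complete separable metric spaces. In the latter setting, Orlicz norms were considered in \cite{DMPhD}, the space \(N^{1,\infty}\) in \cite{DJ10},
and Newtonian spaces over function lattices in \cite{Mal16}.

\subsection{Strong approximation}
Lipschitz functions are known to be dense in norm when \(1<p<\infty\) and the Sobolev space is reflexive (see \cite{ACD15,AILP24}), and on complete spaces of finite
Hausdorff dimension \cite{EBS24}. Bj\"{o}rn and Bj\"{o}rn \cite{BB18} pointed out that no metric space was known on which locally Lipschitz
functions fail to be dense in \(N^{1,p}\), and we are not aware of a later example. In Theorem \ref{thm:nondense} we construct a \emph{compact}
metric space with a probability measure, and a continuous function \(f\) with \(|Df|=1\), such that
\[
\||D(f-u)|\|_{L^p(\mm)}\geq 1\quad\text{ for every Lipschitz function }u\text{ and every }p\in[1,\infty].
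\]
Here the Lipschitz condition can be replaced by any modulus of continuity fixed in advance. This is the strongest possible failure, because
continuous Sobolev functions are dense on every e.m.t.m.\ space for \(p<\infty\) (Theorem \ref{thm:cont}). The latter fact was
proved for locally complete separable metric spaces by Eriksson-Bique and Poggi-Corradini \cite{EBPC24}.

\subsection{Strategy of the proof}
We compare each definition with a single scalar inequality, tested against what we call \emph{admissible pairs}.
The Hahn--Banach theorem shows that every admissible pair comes from a derivation (Lemma \ref{lem:der}). This is a variant of
the convex duality used in \cite{PT25,AILP25} that needs no cotangent module. On complete spaces every admissible pair also comes from
a plan (Theorem \ref{thm:plan}). This is a weak form of the superposition principle of Smirnov and Paolini--Stepanov \cite{Smi93,PS12},
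which was applied to derivations on Polish spaces in \cite{AILP25}. We prove it directly, by a minimax argument in the spirit of \cite{Sav22}.

For \(p=\infty\) the usual passage to \(N^{1,p}\) through Lipschitz approximation is not available. We use the Krein--\v{S}mulian theorem
instead, in the way that is familiar from the study of convex cones in \(L^\infty\) (see e.g.\ \cite{DS94}).
None of the equivalence results quoted above is used in our proofs.

\section{Preliminaries}
We write \(a\vee b\) and \(a\wedge b\) for the maximum and the minimum of \(a\) and \(b\), and we agree that \(0\cdot\infty=0\).

\subsection{Extended metric-topological measure spaces}
The material of this subsection can be found in \cite{Sav22,PT25}. Let \(\sfd\colon X\times X\to[0,+\infty]\) be an extended distance and \(\tau\) a
Hausdorff topology on \(X\). We denote by \(\A=\Lip_b(X,\tau,\sfd)\) the algebra of bounded \(\tau\)-continuous \(\sfd\)-Lipschitz functions,
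and by \(\A_1\) the set of its \(1\)-Lipschitz elements.
\begin{definition}[E.m.t.m.\ space]
The quartet \(\X=(X,\tau,\sfd,\mm)\) is an \textbf{e.m.t.m.\ space} if \(\tau\) is the initial topology of \(\A\), if
\(\sfd(x,y)=\sup_{u\in\A_1}|u(x)-u(y)|\) for all \(x,y\in X\), and if \(\mm\) is a finite Radon measure on \((X,\tau)\).
It is \textbf{complete} if \((X,\sfd)\) is complete.
\end{definition}

Topological and measure-theoretic terms refer to \(\tau\) and \(\mm\), unless otherwise stated. The \textbf{asymptotic slope} of \(u\in\A\) is
the bounded upper semicontinuous function
\[
\lip(u)(x)\coloneqq\inf\big\{\Lip(u|_U)\;\big|\;x\in U\in\tau\big\}.
\]
For each \(x\), the map \(u\mapsto\lip(u)(x)\) is a seminorm. Moreover,
\begin{equation}\label{eq:lip}
\lip(uv)\leq|u|\,\lip(v)+|v|\,\lip(u),\qquad\lip(u\vee v),\,\lip(u\wedge v)\leq\lip(u)\vee\lip(v).
\end{equation}
The algebra \(\A\) is dense in \(L^1(\mm)\) \cite[Lemma 2.1.27]{Sav22}. By truncation, every element of \(L^\infty(\mm)\) is the a.e.\ limit
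of a uniformly bounded sequence in \(\A\). Consequently,
\begin{equation}\label{eq:sep}
w\in L^1(\mm),\quad\int uw\,\d\mm=0\;\text{ for every }u\in\A\qquad\Longrightarrow\qquad w=0.
\end{equation}

The space \(\Der^1_1(\X)\) of \textbf{derivations with divergence} consists of the linear maps \(b\colon\A\to L^1(\mm)\) for which there are
\(\psi\in L^1(\mm)^+\) and \(\div(b)\in L^1(\mm)\) such that, for all \(u,v\in\A\),
\[
b(uv)=u\,b(v)+v\,b(u),\qquad|b(u)|\leq\psi\,\lip(u),\qquad\int b(u)\,\d\mm=-\int u\,\div(b)\,\d\mm.
\]
The least such \(\psi\) is denoted by \(|b|\). If \(h\in\A\), then \(hb\in\Der^1_1(\X)\) and
\begin{equation}\label{eq:hb}
|hb|=|h||b|,\qquad\div(hb)=h\,\div(b)+b(h).
\end{equation}

The space \(\RA(X,\sfd)\) of \textbf{rectifiable arcs} consists of the \(\sfd\)-continuous curves \([0,1]\to X\) of finite \(\sfd\)-length,
up to non-decreasing reparameterisation. It carries the quotient of the compact-open topology of \(C([0,1];(X,\tau))\).
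An arc \(\gamma\) has endpoints \(\ev_0(\gamma)=\gamma_0\) and \(\ev_1(\gamma)=\gamma_1\), length \(\ell(\gamma)\) and a constant-speed
parameterisation \(R_\gamma\colon[0,1]\to X\). For \(\rho\colon X\to[0,+\infty]\) Borel we set
\(\int_\gamma\rho\coloneqq\ell(\gamma)\int_0^1\rho(R_\gamma(t))\,\d t\), which is a Borel function of \(\gamma\). We have
\begin{equation}\label{eq:ug}
|u(\gamma_1)-u(\gamma_0)|\leq\int_\gamma\lip(u)\quad\text{ for every }u\in\A.
\end{equation}
A \textbf{dynamic plan} is a finite Radon measure \(\ppi\) on \(\RA(X,\sfd)\) with \(\int\ell\,\d\ppi<+\infty\). Its \textbf{barycenter}
is the measure \(\mu_{\ppi}\) on \(X\) such that \(\int\rho\,\d\mu_{\ppi}=\int(\int_\gamma\rho)\,\d\ppi(\gamma)\) for all Borel \(\rho\geq 0\).

\subsection{Banach function spaces}
By a \textbf{Banach function space} we mean a Banach space \(E\) with continuous inclusions \(L^\infty(\mm)\subseteq E\subseteq L^1(\mm)\), such that
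\(k\in E\) and \(|h|\leq|k|\) imply \(h\in E\) and \(\|h\|_E\leq\|k\|_E\). By completeness, \(\sum_n\|h_n\|_E<+\infty\) implies \(\sum_n|h_n|\in E\).
We denote by \(E_b\) the closure of \(L^\infty(\mm)\) in \(E\), and we set
\[
E^\times\coloneqq\big\{\psi\in L^1(\mm)\;\big|\;\psi h\in L^1(\mm)\text{ for every }h\in E\big\}\supseteq L^\infty(\mm).
\]
Thus \(L^p(\mm)^\times=L^q(\mm)\) for conjugate exponents \(p,q\in[1,\infty]\). The relevant condition on \(E\) is
\begin{equation}\label{eq:star}\tag{\(\star\)}
\lim_{\delta\searrow 0}\,\sup\big\{\|\1_A\|_E\;\big|\;\mm(A)\leq\delta\big\}=0.
\end{equation}
It holds for \(L^p(\mm)\) with \(p<\infty\), and for the Orlicz space of any finite-valued Young function.
\begin{remark}[Rearrangement-invariant spaces]\label{rmk:ri}{\rm
If \(E\) is rearrangement invariant, then \(\|\1_A\|_E=\phi(\mm(A))\) for a non-decreasing function \(\phi\). If \(\phi(0^+)=0\), then \eqref{eq:star} holds.
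Otherwise \(\|h\|_E\geq\phi(0^+)\|h\|_{L^\infty(\mm)}\) for all \(h\in E\), so that \(E=L^\infty(\mm)\) with an equivalent norm.
\fr}\end{remark}
\begin{lemma}\label{lem:dual}
If \(E\) satisfies \eqref{eq:star}, then every bounded linear functional \(\Lambda\) on \(E_b\) has the form \(\Lambda(h)=\int h\psi\,\d\mm\) for some \(\psi\in E^\times\).
\end{lemma}
\begin{proof}
By \eqref{eq:star}, the set function \(A\mapsto\Lambda(\1_A)\) is countably additive. It vanishes on null sets, so it has a density \(\psi\in L^1(\mm)\),
and \(\Lambda(h)=\int h\psi\,\d\mm\) for bounded \(h\). Given \(h\in E\), we test with \({\rm sgn}(\psi)(|h|\wedge n)\) and let \(n\to\infty\), obtaining
\(\int|h\psi|\,\d\mm\leq\|\Lambda\|\|h\|_E\). Hence \(\psi\in E^\times\), and the formula extends to \(E_b\) by continuity.
\end{proof}

\subsection{Four notions of Sobolev space}
Let \(\Der_E(\X)\) be the set of all \(b\in\Der^1_1(\X)\) with \(|b|,\div(b)\in E^\times\). It is an \(\A\)-module by \eqref{eq:hb}.
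An \textbf{\(E\)-test plan} is a dynamic plan \(\ppi\) such that \(\mu_{\ppi}\), \((\ev_0)_\#\ppi\) and \((\ev_1)_\#\ppi\) have densities in \(E^\times\) with respect to \(\mm\).
\begin{definition}[Sobolev spaces]\label{def:Sob}
Let \(\X\) be an e.m.t.m.\ space and \(E\) a Banach function space. Given \(f\in E\) and \(g\in E^+\), consider the following conditions:
\begin{itemize}
\item[\(\rm(H)\)] There is \((u_n)_n\subseteq\A\) such that \(u_n\to f\) in \(L^1(\mm)\) and \(\|(\lip(u_n)-g)^+\|_E\to 0\).
\item[\(\rm(W)\)] There is a linear map \(L_f\colon\Der_E(\X)\to L^1(\mm)\) such that, for all \(b\in\Der_E(\X)\) and \(h\in\A\),
\[
|L_f(b)|\leq g|b|,\qquad L_f(hb)=h\,L_f(b),\qquad\int L_f(b)\,\d\mm=-\int f\,\div(b)\,\d\mm.
\]
\item[\(\rm(N)\)] There are Borel representatives \(\bar f\colon X\to\R\) and \(\bar g\colon X\to[0,+\infty]\) of \(f\) and \(g\), and a Borel function
\(\rho\colon X\to[0,+\infty]\) whose class belongs to \(E\), such that
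\[
|\bar f(\gamma_1)-\bar f(\gamma_0)|\leq\int_\gamma\bar g\quad\text{ for every }\gamma\in\RA(X,\sfd)\text{ with }\int_\gamma\rho<+\infty.
\]
\item[\(\rm(B)\)] For every \(E\)-test plan \(\ppi\), we have \(|f(\gamma_1)-f(\gamma_0)|\leq\int_\gamma g\) for \(\ppi\)-a.e.\ \(\gamma\).
\end{itemize}
We denote by \(H^{1,E}(\X)\), \(W^{1,E}(\X)\), \(N^{1,E}(\X)\) and \(B^{1,E}(\X)\) the spaces of those \(f\in E\) that satisfy the respective
condition for some \(g\in E^+\). When \(E=L^p(\mm)\), we write \(H^{1,p}(\X)\), and so on.
\end{definition}

Condition (B) does not depend on the choice of Borel representatives. In (W) we have \(\int h\,L_f(b)\,\d\mm=-\int f\,\div(hb)\,\d\mm\), so \(L_f\) is unique
by \eqref{eq:sep}. The set of all \(g\) satisfying (W) is therefore stable under countable infima, and it has a least element \(|Df|\).
The norm of \(f\) in \(W^{1,p}(\X)\) is the \(\ell^p\)-norm of the pair \((\|f\|_{L^p(\mm)},\||Df|\|_{L^p(\mm)})\).
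\begin{remark}[Consistency with the usual definitions]\label{rmk:cons}{\rm
For \(E=L^p(\mm)\) with \(1<p<\infty\), conditions (W) and (B) are those of \cite{PT25}. Condition (N) is the Newtonian one for every \(p\in[1,\infty]\), since a family of
arcs has zero \(p\)-modulus if and only if some \(\rho\) with class in \(L^p(\mm)\) has infinite integral over each of its members.

For \(p<\infty\), one usually calls \(g\) a \emph{relaxed slope} of \(f\) if there is \((u_n)_n\subseteq\A\) with \(u_n\to f\) in \(L^p(\mm)\) and
\(\lip(u_n)\rightharpoonup G\leq g\) weakly in \(L^p(\mm)\). This implies (H), by Mazur's lemma and the convexity of \(\lip\). Conversely, Theorem \ref{thm:main} shows that
in (H) one can arrange \(u_n\to f\) in \(L^p(\mm)\), and \((\lip(u_n))_n\) is relatively weakly compact with all limit points below \(g\). So (H) means that \(g\) is a relaxed slope.

Finally, \(H^{1,\infty}(\X)\) consists of all bounded \(L^1(\mm)\)-limits of sequences \((u_n)_n\subseteq\A\) such that \(\sup_n\|\lip(u_n)\|_{L^\infty(\mm)}<+\infty\).
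\fr}\end{remark}

\section{Admissible pairs}
In this section and the next, \(\X\) is an e.m.t.m.\ space and \(E\) is a Banach function space.
\begin{definition}[Admissible pair]
A pair \((\varphi,\psi)\in L^1(\mm)\times L^1(\mm)^+\) is \textbf{admissible} if
\[
\int u\varphi\,\d\mm\leq\int\lip(u)\psi\,\d\mm\quad\text{ for every }u\in\A.
\]
We say that \(f\in E\) and \(g\in E^+\) satisfy condition \(\rm(D)\) if
\begin{equation}\label{eq:D}\tag{D}
\int f\varphi\,\d\mm\leq\int g\psi\,\d\mm\quad\text{ for every admissible pair }(\varphi,\psi)\in E^\times\times E^\times.
\end{equation}
\end{definition}
Replacing \(u\) by \(-u\), we see that \((-\varphi,\psi)\) is admissible whenever \((\varphi,\psi)\) is.

\subsection{Admissible pairs and derivations}
\begin{lemma}[Derivation induced by an admissible pair]\label{lem:der}
A pair \((\varphi,\psi)\in L^1(\mm)\times L^1(\mm)^+\) is admissible if and only if there is \(b\in\Der^1_1(\X)\) with \(-\div(b)=\varphi\) and \(|b|\leq\psi\).
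\end{lemma}
\begin{proof}
Sufficiency is clear. For necessity, let \(V\) be the vector space of all maps \(\sum_i\1_{A_i}u_i\colon X\to\A\), where \((A_i)_i\) is a finite Borel partition
of \(X\) and \(u_i\in\A\). The formula
\[
P\Big(\sum\nolimits_i\1_{A_i}u_i\Big)\coloneqq\sum\nolimits_i\int_{A_i}\lip(u_i)\psi\,\d\mm
\]
defines a seminorm on \(V\). On the subspace of constant maps, \(P\) dominates \(\1_Xu\mapsto\int u\varphi\,\d\mm\). By the Hahn--Banach theorem this
functional has a linear extension \(\Lambda\) to \(V\) with \(|\Lambda|\leq P\). For \(u\in\A\), the set function \(A\mapsto\Lambda(\1_Au)\) is finitely additive
and bounded in absolute value by \(\int_A\lip(u)\psi\,\d\mm\). Hence it is a signed measure with a density \(b(u)\). The map \(b\) is linear, and
\[
|b(u)|\leq\psi\,\lip(u),\qquad\int b(u)\,\d\mm=\int u\varphi\,\d\mm.
\]
It remains to check the Leibniz rule. Note that \(b\) vanishes on constants. Given \(u,v\in\A\), we apply \eqref{eq:lip} to \((u-s)(v-t)\) and find that,
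outside a single null set,
\[
|b(uv)-t\,b(u)-s\,b(v)|\leq\psi\big(|u-s|\,\lip(v)+|v-t|\,\lip(u)\big)\quad\text{ for all }s,t\in\mathbb Q.
\]
At each point \(x\) outside this set we let \((s,t)\to(u(x),v(x))\).
\end{proof}
\begin{proposition}\label{prop:WD}
Conditions \(\rm(W)\) and \(\rm(D)\) are equivalent.
\end{proposition}
\begin{proof}
Assume (W), and let \((\varphi,\psi)\in E^\times\times E^\times\) be admissible. The derivation \(b\) of Lemma \ref{lem:der} belongs to \(\Der_E(\X)\),
so \(\int f\varphi\,\d\mm=\int L_f(b)\,\d\mm\leq\int g\psi\,\d\mm\).

Assume (D) and fix \(b\in\Der_E(\X)\). For \(h\in\A\), the pairs \((\pm\div(hb),|h||b|)\) are admissible and belong to \(E^\times\times E^\times\).
Hence the linear functional \(h\mapsto-\int f\,\div(hb)\,\d\mm\) is bounded by the norm of \(h\) in \(L^1(g|b|\mm)\). It follows that there is
\(L_f(b)\in L^1(\mm)\) with \(|L_f(b)|\leq g|b|\) and
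\[
\int h\,L_f(b)\,\d\mm=-\int f\,\div(hb)\,\d\mm\quad\text{ for every }h\in\A.
\]
By \eqref{eq:sep} this identity determines \(L_f(b)\), so \(L_f\) is linear and \(L_f(hb)=h\,L_f(b)\). The choice \(h=1\) gives the integration-by-parts formula.
\end{proof}

\subsection{Admissible pairs and plans}
The next result is the only place where completeness is used.
\begin{theorem}[Plan induced by an admissible pair]\label{thm:plan}
Assume that \(\X\) is complete. Let \(\mu_0\), \(\mu_1\) and \(\nu\) be finite non-negative Radon measures on \(X\) such that
\begin{equation}\label{eq:adm}
\int u\,\d\mu_1-\int u\,\d\mu_0\leq\int\lip(u)\,\d\nu\quad\text{ for every }u\in\A.
\end{equation}
Then there is a dynamic plan \(\ppi\) with \((\ev_0)_\#\ppi=\mu_0\), \((\ev_1)_\#\ppi=\mu_1\) and \(\mu_{\ppi}\leq\nu\).
\end{theorem}
\begin{proof}
Taking \(u=\pm 1\), we see that \(\mu_0\) and \(\mu_1\) have the same mass. If it is zero we take \(\ppi=0\). Otherwise, we divide the three measures
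by this mass and assume that \(\mu_0\) and \(\mu_1\) are probabilities.
\smallskip

\noindent\textsc{Step 1: a space of curves.} Consider the compact space and the extended distance
\[
Q\coloneqq\prod_{u\in\A_1}\big[-\sup|u|,\sup|u|\big],\qquad D(y,z)\coloneqq\sup_{u\in\A_1}|y_u-z_u|.
\]
By the definition of e.m.t.m.\ space, \(x\mapsto(u(x))_u\) is a topological and isometric embedding of \(X\) into \(Q\). We regard \(X\) as a subset of \(Q\),
and \(\mu_0,\mu_1,\nu\) as Radon measures on \(Q\). Define
\[
\Omega\coloneqq\big\{(T,\gamma)\in[0,+\infty)\times C([0,1];Q)\;\big|\;D(\gamma_s,\gamma_t)\leq T|s-t|\text{ for all }s,t\big\}.
\]
The compact-open topology of \(C([0,1];Q)\) is that of uniform convergence of each coordinate. By the Arzel\`{a}--Ascoli and Tychonoff theorems,
the sets \(\{T\leq R\}\subseteq\Omega\) are compact.

Let \(\mathcal C\) be the space of continuous functions on \(Q\) depending on finitely many coordinates. It is dense in \(C(Q)\) by the Stone--Weierstrass theorem.
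For \(\alpha=(a,c,\rho)\in\mathcal C\times\mathcal C\times\mathcal C^+\), set
\[
\Phi_\alpha(T,\gamma)\coloneqq a(\gamma_0)+c(\gamma_1)+T\int_0^1\rho(\gamma_t)\,\d t-\int a\,\d\mu_0-\int c\,\d\mu_1-\int\rho\,\d\nu.
\]
Each \(\Phi_\alpha\) is continuous and bounded from below on \(\Omega\), and \(\alpha\mapsto\Phi_\alpha\) is affine.
\smallskip

\noindent\textsc{Step 2: \(\inf_\Omega\Phi_\alpha\leq 0\) for every \(\alpha\).} Choose a finite set \(F\subseteq\A_1\) containing the coordinates on which \(a\), \(c\) and \(\rho\) depend.
Let \(Q_F\subseteq Q\) be the finite-dimensional box where all other coordinates vanish, and let \(p_F\colon Q\to Q_F\) be the projection. For \(y\in Q_F\), define
\[
h(y)\coloneqq\inf\bigg\{a(\gamma_0)+T\int_0^1\rho(\gamma_t)\,\d t\;\bigg|\;(T,\gamma)\in\Omega,\;\gamma([0,1])\subseteq Q_F,\;\gamma_1=y\bigg\}.
\]
Constant curves show that \(h\leq a\), and clearly \(h\geq\min a\). Given a competitor \((T,\gamma)\) for \(h(y)\) and a point \(z\in Q_F\setminus\{y\}\), we append
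the segment \([y,z]\) to \(\gamma\), and we run the two pieces in times proportional to \(T\) and \(D(y,z)\). This gives a competitor for \(h(z)\) with parameter \(T+D(y,z)\), whence
\[
h(z)\leq h(y)+D(y,z)\max_{[y,z]}\rho.
\]
Thus \(\Lip(h|_U)\leq\sup_U\rho\) for every convex set \(U\subseteq Q_F\). As \(p_F\) is continuous and \(1\)-Lipschitz, the function \(u\coloneqq(h\circ p_F)|_X\) belongs
to \(\A\), and it satisfies \(u\leq a\) and \(\lip(u)\leq\rho\) on \(X\). By \eqref{eq:adm},
\[
\inf_{Q_F}(h+c)\leq\int(u+c)\,\d\mu_1\leq\int a\,\d\mu_0+\int\rho\,\d\nu+\int c\,\d\mu_1.
\]
In view of the definition of \(h\), this proves the claim.
\smallskip

\noindent\textsc{Step 3: a measure on \(\Omega\).} Given \(\alpha_1,\ldots,\alpha_n\) and \(\varepsilon\in(0,1]\), there is a finitely supported probability
\(\sigma\) on \(\Omega\) with \(\int\Phi_{\alpha_i}\,\d\sigma<\varepsilon\) for all \(i\). Otherwise, the convex hull of the image of
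\((\Phi_{\alpha_1},\ldots,\Phi_{\alpha_n})\) would be disjoint from \((-\infty,\varepsilon)^n\). Separating these two sets, we would find
\(\lambda_i\geq 0\) with \(\sum_i\lambda_i=1\) and \(\Phi_{\sum_i\lambda_i\alpha_i}=\sum_i\lambda_i\Phi_{\alpha_i}\geq\varepsilon\), contradicting Step 2.

These probabilities form a net, indexed by \(\varepsilon\) and by the finite sets of triples that contain \((0,0,1)\). They satisfy \(\int T\,\d\sigma\leq\nu(X)+1\),
so the net is uniformly tight. By Prokhorov's theorem \cite[Theorem 8.6.7]{Bog07}, it has a weak cluster point, which is a Radon probability and which we denote
again by \(\sigma\). Since \(\Phi_\alpha\) is continuous and bounded from below, \(\int\Phi_\alpha\,\d\sigma\leq 0\) for every \(\alpha\).

The triples \((\pm a,0,0)\) and \((0,\pm c,0)\) show that \(\gamma_0\) and \(\gamma_1\) have laws \(\mu_0\) and \(\mu_1\) under \(\sigma\). Next, since \([0,1]\) is second countable,
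the Borel \(\sigma\)-algebra of \(\Omega\times[0,1]\) is the product one. The image of the finite Radon measure \(T\sigma\otimes\mathscr L^1\) under the continuous map
\((T,\gamma,t)\mapsto\gamma_t\) is a Radon measure on \(Q\). The triples \((0,0,\rho)\) show that it is bounded by \(\nu\). Therefore
\begin{equation}\label{eq:occ}
\int T\int_0^1\rho(\gamma_t)\,\d t\,\d\sigma(T,\gamma)\leq\int\rho\,\d\nu\quad\text{ for every Borel }\rho\colon Q\to[0,+\infty].
\end{equation}

\noindent\textsc{Step 4: the curves lie in \(X\).} Let \(S\subseteq X\) be a \(\sigma\)-compact set on which \(\mu_0\), \(\mu_1\) and \(\nu\) are concentrated. By \eqref{eq:occ}, the Borel set
\[
\Omega'\coloneqq\big\{(T,\gamma)\in\Omega\;\big|\;\gamma_0,\gamma_1\in S,\;T\,\mathscr L^1(\{t:\gamma_t\notin S\})=0\big\}
\]
has full \(\sigma\)-measure. Let \((T,\gamma)\in\Omega'\). If \(T=0\), then \(\gamma\) is a constant curve in \(X\). If \(T>0\), then \(\gamma_t\in X\) for a dense set of times,
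and hence for all times, because \(\gamma\) is \(D\)-Lipschitz and \((X,\sfd)\) is complete. Thus \((T,\gamma)\mapsto[\gamma]\) is a continuous map from \(\Omega'\) to \(\RA(X,\sfd)\).
The image \(\ppi\) of \(\sigma|_{\Omega'}\) under this map is a Radon measure with \((\ev_i)_\#\ppi=\mu_i\) for \(i=0,1\). Finally, the metric speed of \(\gamma\) is at most \(T\), so that
\[
\int_{[\gamma]}\rho\leq T\int_0^1(\1_S\rho)(\gamma_t)\,\d t\quad\text{ for }(T,\gamma)\in\Omega'\text{ and }\rho\colon X\to[0,+\infty]\text{ Borel.}
\]
Together with \eqref{eq:occ}, this shows that \(\ppi\) is a dynamic plan with \(\mu_{\ppi}\leq\nu\).
\end{proof}

\section{The equivalence theorem}
We need the following version of Fuglede's lemma, which is valid also for \(E=L^\infty(\mm)\).
\begin{lemma}[Stability of condition \(\rm(N)\)]\label{lem:Fug}
Let \((f_n,g_n)\) satisfy \(\rm(N)\) for every \(n\in\N\), and let \(f\in E\) and \(g\in E^+\). Assume that \(\sup_ng_n\in E\), and that \(f_n\to f\) and
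\(\limsup_ng_n\leq g\) almost everywhere. Then \((f,g)\) satisfies \(\rm(N)\).
\end{lemma}
\begin{proof}
Let \(\bar f_n,\bar g_n,\rho_n\) be as in (N), and let \(\bar g\geq 0\) be a Borel representative of \(g\). Let \(\bar f\) be the limit of \((\bar f_n)_n\) where it exists in \(\R\), and \(0\) elsewhere.
Take a Borel null set \(Z\) outside which \(\bar f_n\to\bar f\) and \(\limsup_n\bar g_n\leq\bar g\). Take \(c_n>0\) with \(\sum_nc_n\|\rho_n\|_E<+\infty\), and set
\[
G\coloneqq\sup_n\bar g_n,\qquad\rho\coloneqq G+\infty\cdot\1_Z+\sum_nc_n\rho_n.
\]
The class of \(\rho\) belongs to \(E\). Let \(\gamma\) be a non-constant arc with \(\int_\gamma\rho<+\infty\). Each \(\rho_n\) has finite integral over all subarcs of \(\gamma\), so for \(s<t\) we have
\[
|\bar f_n(R_\gamma(t))-\bar f_n(R_\gamma(s))|\leq\ell(\gamma)\int_s^t\bar g_n(R_\gamma(r))\,\d r\leq\ell(\gamma)\int_s^tG(R_\gamma(r))\,\d r.
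\]
Hence the functions \(\bar f_n\circ R_\gamma\) are equicontinuous. They converge at a.e.\ time, because \(R_\gamma(t)\notin Z\) for a.e.\ \(t\). Therefore they converge at every time,
and their limit is \(\bar f\circ R_\gamma\). The reverse Fatou lemma now gives \(|\bar f(\gamma_1)-\bar f(\gamma_0)|\leq\limsup_n\int_\gamma\bar g_n\leq\int_\gamma\bar g\).
\end{proof}

\begin{theorem}[Equivalence of the definitions]\label{thm:main}
Let \(\X\) be an e.m.t.m.\ space and \(E\) a Banach function space. Let \(f\in E\) and \(g\in E^+\). Then:
\begin{itemize}
\item[\(\rm i)\)] \(\rm(H)\Rightarrow(W)\Rightarrow(B)\) and \(\rm(H)\Rightarrow(N)\Rightarrow(B)\).
\item[\(\rm ii)\)] If \(E\) satisfies \eqref{eq:star}, then \(\rm(W)\Rightarrow(H)\). If in addition \(f\in E_b\), the sequence in \(\rm(H)\) can be chosen so that \(u_n\to f\) in \(E\).
\item[\(\rm iii)\)] If \(E=L^\infty(\mm)\), then \(\rm(W)\Rightarrow(N)\).
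\item[\(\rm iv)\)] If \(\X\) is complete, then \(\rm(B)\Rightarrow(W)\).
\end{itemize}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:WD}, we can replace (W) by (D) throughout.\\
{\bf i)} Assume (H). Passing to a subsequence, we have \(u_n\to f\) a.e.\ and \(\sum_n(\lip(u_n)-g)^+\in E\). Hence \(\sup_n\lip(u_n)\in E\) and \(\limsup_n\lip(u_n)\leq g\) a.e.
By \eqref{eq:ug} the pairs \((u_n,\lip(u_n))\) satisfy (N), so \((f,g)\) satisfies (N) by Lemma \ref{lem:Fug}. If \((\varphi,\psi)\in E^\times\times E^\times\) is admissible, then for \(k>0\) we have
\[
\int\big((u_n\wedge k)\vee(-k)\big)\varphi\,\d\mm\leq\int\lip(u_n)\psi\,\d\mm.
\]
Letting first \(n\to\infty\) and then \(k\to\infty\), we obtain (D) by dominated convergence and the reverse Fatou lemma.

Now let \(\ppi\) be an \(E\)-test plan. If (N) holds, then \(\int(\int_\gamma\rho)\,\d\ppi(\gamma)=\int\rho\,\d\mu_{\ppi}<+\infty\), so \(\int_\gamma\rho\) is finite for \(\ppi\)-a.e.\ \(\gamma\).
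This gives (B). If instead (D) holds, fix a Borel set \(\Gamma\) of arcs. Let \(\varphi\) be the density of \((\ev_1)_\#(\ppi|_\Gamma)-(\ev_0)_\#(\ppi|_\Gamma)\), and let \(\psi\) be the density of
the barycenter of \(\ppi|_\Gamma\). Both belong to \(E^\times\), and \((\pm\varphi,\psi)\) are admissible by \eqref{eq:ug}. Hence
\[
\bigg|\int_\Gamma\big(f(\gamma_1)-f(\gamma_0)\big)\,\d\ppi(\gamma)\bigg|\leq\int_\Gamma\bigg(\int_\gamma g\bigg)\,\d\ppi(\gamma)<+\infty.
\]
Since \(\Gamma\) is arbitrary, (B) follows.\\
{\bf ii)} Assume (D). Set \(F\coloneqq E_b\) if \(f\in E_b\), and \(F\coloneqq L^1(\mm)\) otherwise. The set
\[
C\coloneqq\big\{(f-u,h)\;\big|\;u\in\A,\;h\in L^\infty(\mm),\;h\geq\lip(u)-g\big\}\subseteq F\times E_b
\]
is convex and non-empty. Since \(h\geq\lip(u)-g\) implies \(\|(\lip(u)-g)^+\|_E\leq\|h\|_E\), it suffices to prove that \((0,0)\) lies in the closure of \(C\).
Suppose it does not. By the Hahn--Banach theorem and Lemma \ref{lem:dual}, there are \(\varphi,\psi\in E^\times\) and \(\delta>0\) such that
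\[
\int(f-u)\varphi\,\d\mm+\int h\psi\,\d\mm\geq\delta\quad\text{ for all }u,h\text{ as in the definition of }C.
\]
We can add any non-negative bounded function to \(h\), so \(\psi\geq 0\). Choosing \(h=\lip(u)-(g\wedge k)\) and letting \(k\to\infty\), we get
\[
\int u\varphi\,\d\mm-\int\lip(u)\psi\,\d\mm\leq\int f\varphi\,\d\mm-\int g\psi\,\d\mm-\delta\quad\text{ for every }u\in\A.
\]
The left-hand side is positively homogeneous in \(u\) and bounded from above, so it is non-positive. Thus \((\varphi,\psi)\) is admissible. The choice \(u=0\) now contradicts (D).\\
{\bf iii)} Let \(\mathcal N\subseteq L^\infty(\mm)\times L^\infty(\mm)\) be the set of all pairs satisfying (N). It is a convex cone, and we claim that it is weakly\(^*\) closed.
For \(r>0\), let \(\mathcal N_r\) be the set of its elements whose two components have norm at most \(r\). A sequence in \(\mathcal N_r\) converging in \(L^2(\mm)\times L^2(\mm)\) has an a.e.\ convergent
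subsequence, so its limit belongs to \(\mathcal N_r\) by Lemma \ref{lem:Fug}. Being convex, \(\mathcal N_r\) is weakly closed in \(L^2(\mm)\times L^2(\mm)\). Since \(L^2(\mm)\subseteq L^1(\mm)\), it is also
weakly\(^*\) closed in \(L^\infty(\mm)\times L^\infty(\mm)\). The claim follows from the Krein--\v{S}mulian theorem, by which a convex subset of a dual Banach space is weakly\(^*\) closed
if its intersections with all closed balls centred at the origin are.

If \((f,g)\notin\mathcal N\), then there are \(\varphi,\psi\in L^1(\mm)=E^\times\) such that
\[
\int\tilde f\varphi\,\d\mm-\int\tilde g\psi\,\d\mm\leq 0<\int f\varphi\,\d\mm-\int g\psi\,\d\mm\quad\text{ for every }(\tilde f,\tilde g)\in\mathcal N.
\]
The pairs \((0,h)\) with \(h\in L^\infty(\mm)^+\) show that \(\psi\geq 0\). The pairs \((u,\lip(u))\) with \(u\in\A\) show that \((\varphi,\psi)\) is admissible. Hence (D) fails.\\
{\bf iv)} Assume (B), and let \((\varphi,\psi)\in E^\times\times E^\times\) be admissible. We apply Theorem \ref{thm:plan} with \(\mu_0=\varphi^-\mm\), \(\mu_1=\varphi^+\mm\) and \(\nu=\psi\mm\).
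The resulting \(\ppi\) is an \(E\)-test plan, so that
\[
\int f\varphi\,\d\mm=\int\big(f(\gamma_1)-f(\gamma_0)\big)\,\d\ppi(\gamma)\leq\int g\,\d\mu_{\ppi}\leq\int g\psi\,\d\mm.
\]
This is (D), and the proof is complete.
\end{proof}

\begin{corollary}\label{cor:E}
Let \(\X\) be an e.m.t.m.\ space and \(E\) a Banach function space.
\begin{itemize}
\item[\(\rm i)\)] If \(E\) satisfies \eqref{eq:star}, then \(H^{1,E}(\X)=W^{1,E}(\X)\).
\item[\(\rm ii)\)] If \(E\) satisfies \eqref{eq:star} or \(E=L^\infty(\mm)\), then \(W^{1,E}(\X)\subseteq N^{1,E}(\X)\subseteq B^{1,E}(\X)\). The three spaces coincide if \(\X\) is complete.
\end{itemize}
In each of these identities, the minimal gradients coincide with \(|Df|\). In particular, \(\rm i)\) applies to \(L^p(\mm)\) for \(1\leq p<\infty\) and to every rearrangement-invariant
space other than \(L^\infty(\mm)\), while \(\rm ii)\) applies to \(L^p(\mm)\) for \(1\leq p\leq\infty\) and to every rearrangement-invariant space.
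\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, the relevant conditions hold for the same pairs \((f,g)\). The last sentence follows from Remark \ref{rmk:ri}.
\end{proof}

\begin{remark}\label{rmk:after}{\rm
We add three comments.
\begin{itemize}
\item[\(\rm i)\)] For \(1\leq p<\infty\) and \(g=|Df|\), the sequence of Theorem \ref{thm:main} ii) satisfies \(\lip(u_n)\to|Df|\) in \(L^p(\mm)\). Indeed, set \(g_n\coloneqq g\wedge\lip(u_n)\), so that
\(\lip(u_n)-g_n\to 0\) in \(L^p(\mm)\). Every weak limit point of \((g_n)_n\) is a relaxed slope lying below \(g\), so it equals \(g\). Hence \(\int(g-g_n)\,\d\mm\to 0\), and \(g_n\to g\) in \(L^p(\mm)\) by domination.
\item[\(\rm ii)\)] For \(p=\infty\), condition (W) holds if and only if \((f,g)\) lies in the weak\(^*\) closure of the cone \(\{(u,h)\in\A\times L^\infty(\mm):h\geq\lip(u)\}\).
Indeed, (D) is stable under weak\(^*\) limits, and the converse follows by separation as in the proof of Theorem \ref{thm:main} iii). The next section shows that sequences do not suffice to reach this closure.
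\item[\(\rm iii)\)] Completeness cannot be omitted. The example in \cite{PT25} works for every \(E\): on \((-1,1)\setminus\{0\}\) with the Lebesgue measure, \(\1_{(0,1)}\) satisfies (N) with \(g=0\).
It does not satisfy (D) for any \(g\), as one sees by testing with \((-\chi',\chi)\), where \(\chi(t)=(1-n|t|)^+\) and \(n\to\infty\).
\fr
\end{itemize}
}\end{remark}

\section{Sharpness of the assumptions}
In the examples below \((X,\sfd)\) is a compact metric space and \(\tau\) is induced by \(\sfd\).

\subsection{Failure of \texorpdfstring{\(H^{1,\infty}=W^{1,\infty}\)}{H=W for p=infinity}}
\begin{theorem}\label{thm:infty}
There is a finite Borel measure \(\mm\) on the Euclidean square \(X=[0,1]^2\) such that
\[
H^{1,\infty}(\X)\neq W^{1,\infty}(\X)=N^{1,\infty}(\X)=B^{1,\infty}(\X)=L^\infty(\mm),
\]
and \(|Df|=0\) for every \(f\in W^{1,\infty}(\X)\).
\end{theorem}
\begin{proof}
Let \((y_k)_{k\geq 1}\) enumerate \(\mathbb Q\cap[0,1]\) without repetitions. Choose compact nowhere dense sets \(C_k\subseteq[0,1]\) with \(\mathscr L^1([0,1]\setminus C_k)\leq 2^{-k}\), and set
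\[
\mm\coloneqq\sum_{k\geq 1}2^{-k}\,\mathscr L^1|_{C_k}\otimes\delta_{y_k},\qquad S\coloneqq\bigcup_{k\geq 1}C_k\times\{y_k\}.
\]
The function \(\rho\coloneqq\infty\cdot\1_{X\setminus S}\) vanishes \(\mm\)-a.e. Suppose that \(\gamma\) is a non-constant arc with \(\int_\gamma\rho<+\infty\). Then \(R_\gamma=(\alpha,\beta)\) lies in \(S\) at a.e.\ time.
Lipschitz functions map null sets to null sets, so the interval \(\beta([0,1])\) is null, and \(\beta\equiv y_k\) for some \(k\). For the same reason, the interval \(\alpha([0,1])\) is contained in \(C_k\) up to a null set.
As \(C_k\) is closed and nowhere dense, \(\alpha\) is constant too, a contradiction. Hence every \(f\in L^\infty(\mm)\) satisfies (N) with \(g=0\). By Theorem \ref{thm:main}, it also satisfies (B) and (W) with \(g=0\).

On the other hand, let \(u\in\A\) and \(L\coloneqq\|\lip(u)\|_{L^\infty(\mm)}\). The derivative of \(u(\cdot,y_k)\) is bounded by \(L\) at a.e.\ point of \(C_k\), and by \(\Lip(u)\) elsewhere. Therefore
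\[
|u(s,y_k)-u(t,y_k)|\leq L|s-t|+2^{-k}\,\Lip(u)\quad\text{ for all }s,t\in[0,1].
\]
Every \(y\in[0,1]\) is the limit of a subsequence of \((y_k)_k\), so \(u(\cdot,y)\) is \(L\)-Lipschitz for \emph{every} \(y\). Consequently, if \(f\in H^{1,\infty}(\X)\), then \(f(\cdot,y_1)\) agrees a.e.\ on \(C_1\) with a Lipschitz function.
This is false for \(f=\1_{(x_0,1]\times[0,1]}\) when \(x_0\in(0,1)\) is a density point of \(C_1\).
\end{proof}

\subsection{Failure of \texorpdfstring{\(W^{1,E}=N^{1,E}\)}{W=N} for a mixed norm}
Theorem \ref{thm:main} gives \(W^{1,E}=B^{1,E}\) on complete spaces for every \(E\). The identity with \(N^{1,E}\) does require an assumption.
The example below exploits the behaviour of the \(1\)-modulus on nested segments, a phenomenon of the kind studied in \cite{HKMM21}.
\begin{example}\label{ex:mixed}{\rm
For \(k,j\geq 1\), let \(v_k\coloneqq(-2^{-k},0)\in\R^2\), let \(I_k^t\coloneqq\{-2^{-k}\}\times[0,t]\) and \(I_k\coloneqq I_k^{2^{-k}}\), and let \(J_{k,j}\) be the segment from \((-2^{-k},2^{-k}/j)\) to \(v_{k+1}\).
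Set \(Z\coloneqq[-\frac12,0]\times\{0\}\), \(J_0\coloneqq[0,1]\times\{0\}\) and \(I\coloneqq\bigcup_kI_k\). The union \(X\) of \(Z\), \(J_0\), \(I\) and all the \(J_{k,j}\) is compact. We equip it with the Euclidean distance and define
\[
\mm\coloneqq\mathscr H^1|_{J_0}+\sum_k\frac 1k\,\mathscr H^1|_{I_k}+\sum_{k,j}2^{-j}\,\mathscr H^1|_{J_{k,j}},\qquad
\|h\|_E\coloneqq\|\1_Ih\|_{L^1(\mm)}+\|\1_{X\setminus I}h\|_{L^\infty(\mm)}.
\]
We claim that \(f\coloneqq\1_{J_0}\) belongs to \(W^{1,E}(\X)\setminus N^{1,E}(\X)\).

Let \(\ppi\) be an \(E\)-test plan. The density of \(\mu_{\ppi}\) is bounded on \(I\) by some \(M\), and \(\ppi\)-a.e.\ arc has zero length in the null set \(Z\). Let \(\Gamma_k\) be the set of arcs with one endpoint in \(J_0\)
and the other strictly to the left of \(v_k\). Such an arc passes through the cut points \(v_k\) and \(v_{k+1}\). If it has zero length in \(Z\), it can get from \(v_k\) to \(v_{k+1}\) only by climbing \(I_k\) to the start of
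some \(J_{k,j}\). So it covers \(I_k^t\) for all small \(t>0\), and Fatou's lemma gives
\[
\ppi(\Gamma_k)\leq\liminf_{t\searrow 0}\frac{\mu_{\ppi}(I_k^t)}{t}\leq\frac Mk.
\]
The sets \(\Gamma_k\) increase to \(\{\gamma:f(\gamma_0)\neq f(\gamma_1)\}\), which is thus \(\ppi\)-null. Hence \((f,0)\) satisfies (B), and therefore (W).

Suppose that (N) holds with some \(\bar f,\bar g,\rho\), and set \(G\coloneqq\bar g+\rho\). Then \(G\) is \(\mathscr H^1\)-integrable on each \(I_k\), and \(\mathscr H^1\)-essentially bounded on \(J_0\cup\bigcup_{k,j}J_{k,j}\).
Choose \(j_k\) so that the integral of \(G\) over \(I'_k\coloneqq I_k^{2^{-k}/j_k}\) is at most \(2^{-k}\). The arc \(\gamma\) that runs through \(I'_1,J_{1,j_1},I'_2,J_{2,j_2},\ldots\) and then through \(J_0\) is rectifiable,
and \(\int_\gamma G<+\infty\). Hence \(\bar f\circ R_\gamma\) is continuous. But it equals \(0\) a.e.\ before the arc reaches \(J_0\), and \(1\) a.e.\ afterwards, a contradiction.
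\fr}\end{example}

\section{Strong approximation}
\subsection{Density of continuous functions}
\begin{theorem}[Lusin-type approximation]\label{thm:cont}
Let \(\X\) be an e.m.t.m.\ space and \(p\in[1,\infty)\). For every \(f\in W^{1,p}(\X)\) and \(\varepsilon>0\) there is \(v\in C_b(X,\tau)\cap W^{1,p}(\X)\) such that
\[
\mm(\{v\neq f\})\leq\varepsilon,\qquad\|f-v\|_{W^{1,p}(\X)}\leq\varepsilon.
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} ii), and after passing to a subsequence, there are \((u_n)_{n\geq 1}\subseteq\A\) and \(G\in L^p(\mm)\) such that \(u_n\to f\) a.e.\ and \(|u_n|\vee\lip(u_n)\leq G\) a.e.
By Egorov's theorem, \((u_n)_n\) converges uniformly on a Borel set \(K\) with \(\mm(X\setminus K)\leq\varepsilon\) and \(\|\1_{X\setminus K}G\|_{L^p(\mm)}\leq\varepsilon/4\).
Passing to a further subsequence, we have \(|u_{n+1}-u_n|<2^{-n}\) on \(K\). Define \(v_n\in\A\) by
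\[
v_1\coloneqq u_1,\qquad v_{n+1}\coloneqq\big(u_{n+1}\wedge(v_n+2^{-n})\big)\vee(v_n-2^{-n}).
\]
Then \(|v_{n+1}-v_n|\leq 2^{-n}\) everywhere, so \((v_n)_n\) converges uniformly to some \(v\in C_b(X,\tau)\). At each point \(v_{n+1}\) lies between \(v_n\) and \(u_{n+1}\). Using also \eqref{eq:lip}, we get by induction that
\(|v_n|\vee\lip(v_n)\leq G\) a.e. Again by induction, \(v_n=u_n\) on the open set \(\bigcap_{i<n}\{|u_{i+1}-u_i|<2^{-i}\}\), which contains \(K\). Hence \(v=f\) a.e.\ on \(K\), and
\[
|u_n-v_n|\vee\lip(u_n-v_n)\leq 2\,\1_{X\setminus K}G\quad\text{ a.e.}
\]
Thus \((f-v,2\,\1_{X\setminus K}G)\) satisfies (H), and therefore (W). So \(f-v\in W^{1,p}(\X)\), and both \(|f-v|\) and \(|D(f-v)|\) are bounded by \(2\,\1_{X\setminus K}G\). The statement follows.
\end{proof}

\subsection{Non-density of Lipschitz functions}
Let \(\omega\colon[0,+\infty)\to[0,+\infty)\) be non-decreasing, with \(\omega(0^+)=0\). We denote by \(C^\omega(X)\) the space of functions \(u\) such that
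\(|u(x)-u(y)|\leq C\,\omega(\sfd(x,y))\) for some \(C\) and all \(x,y\in X\). The space below is a product of intervals, like the non-reflexive example of \cite{ACD15}.
Its distance is an \(\ell^1\)-sum in which each factor is truncated far below its length.
\begin{theorem}\label{thm:nondense}
For every \(\omega\) as above, there are a compact metric space \((X,\sfd)\), a probability measure \(\mm\) with full support and a function \(f\in C(X)\) with the following property.
For every Banach function space \(E\), we have \(f\in W^{1,E}(\X)\), \(|Df|=1\) and
\begin{equation}\label{eq:far}
\int|D(f-u)|\,\d\mm\geq 1\quad\text{ for every }u\in C^\omega(X)\cap W^{1,E}(\X).
\end{equation}
In particular, taking \(\omega(t)=t\), Lipschitz functions are not dense in \(W^{1,p}(\X)=N^{1,p}(\X)\) for any \(p\in[1,\infty]\).
\end{theorem}
\begin{proof}
Choose \(\varepsilon_k\in(0,2^{-k}]\) such that \(2^k\omega(\varepsilon_k)\to 0\), and define
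\[
X\coloneqq\prod_{k\geq 1}[0,2^{-k}],\qquad\sfd(x,y)\coloneqq\sum_{k\geq 1}\big(|x_k-y_k|\wedge\varepsilon_k\big),\qquad f(x)\coloneqq\sum_{k\geq 1}x_k.
\]
The distance \(\sfd\) induces the product topology, so \(X\) is compact and \(f\) is continuous. Let \(\mm\) be the product of the normalised Lebesgue measures.

The partial sums \(u_n(x)\coloneqq\sum_{k\leq n}x_k\) are Lipschitz, because \(|x_k-y_k|\leq 2^{-k}\varepsilon_k^{-1}\sfd(x,y)\). If \(\sfd(x,y)<\min_{k\leq n}\varepsilon_k\), then none of the first \(n\) terms of
\(\sfd(x,y)\) is truncated, so \(|u_n(x)-u_n(y)|\leq\sfd(x,y)\). Hence \(\lip(u_n)\leq 1\). Since \(u_n\to f\) uniformly, \((f,1)\) satisfies (H). Thus \(f\in W^{1,E}(\X)\) and \(|Df|\leq 1\).

Fix a smooth function \(\chi\colon[0,1]\to[0,1]\) with \(\chi(0)=\chi(1)=0\), and set
\[
\psi_k(x)\coloneqq\chi(2^kx_k),\qquad\varphi_k(x)\coloneqq-2^k\chi'(2^kx_k).
\]
By a \(k\)-fibre we mean a segment on which all coordinates but the \(k\)-th are fixed. On a \(k\)-fibre, \(\sfd\) agrees locally with \(|x_k-y_k|\). So every \(w\in\A\) is a Lipschitz function of \(x_k\) there, with
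derivative bounded by \(\lip(w)\). Integrating by parts on each fibre and using Fubini's theorem, we get \(\int w\varphi_k\,\d\mm\leq\int\lip(w)\psi_k\,\d\mm\).
Thus \((\varphi_k,\psi_k)\) is an admissible pair of bounded functions. The same integration by parts gives
\[
\int f\varphi_k\,\d\mm=\int\psi_k\,\d\mm=\int_0^1\chi(t)\,\d t.
\]
Now let \(u\in C^\omega(X)\cap W^{1,E}(\X)\), with constant \(C\). Each \(k\)-fibre has diameter at most \(\varepsilon_k\), and \(\varphi_k\) has zero mean on it. Therefore
\[
\bigg|\int u\varphi_k\,\d\mm\bigg|\leq C\,\omega(\varepsilon_k)\int|\varphi_k|\,\d\mm=C\,2^k\omega(\varepsilon_k)\int_0^1|\chi'(t)|\,\d t\longrightarrow 0\quad\text{ as }k\to\infty.
\]
By Proposition \ref{prop:WD} applied to \(f-u\),
\[
\int|D(f-u)|\,\d\mm\geq\int|D(f-u)|\psi_k\,\d\mm\geq\int(f-u)\varphi_k\,\d\mm\longrightarrow\int_0^1\chi(t)\,\d t.
\]
Taking the supremum over \(\chi\), we obtain \eqref{eq:far}. The choice \(u=0\), together with \(|Df|\leq 1\), gives \(|Df|=1\).
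The last assertion follows because \(\|\cdot\|_{L^1(\mm)}\leq\|\cdot\|_{L^p(\mm)}\), and \(W^{1,p}(\X)=N^{1,p}(\X)\) by Corollary \ref{cor:E}.
\end{proof}

\begin{remark}{\rm
We conclude with two consequences.
\begin{itemize}
\item[\(\rm i)\)] On a compact space locally Lipschitz functions are Lipschitz, so Theorem \ref{thm:nondense} provides the example whose absence was noted in \cite{BB18}.
With \(\omega(t)=1/\log(e+1/t)\), it excludes all H\"{o}lder functions at once.
\item[\(\rm ii)\)] Let \(Y\) be a complete metric space containing \(X\) isometrically, equipped with the same measure \(\mm\). Condition (N) is the same on \(X\) and on \(Y\), because one can add
\(\infty\cdot\1_{Y\setminus X}\) to \(\rho\), and a non-constant arc with zero length outside the closed set \(X\) lies in \(X\). Hence Lipschitz functions are not dense in \(W^{1,p}\) on \(Y\) either.
Taking for \(Y\) the closed convex hull or the closed linear span of a copy of \(X\) in \(\ell^\infty\), we see that density fails also on a compact geodesic space and on a weighted separable Banach space.
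\fr
\end{itemize}
}\end{remark}

\end{document}
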